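\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\CP}{{\mathbf{CP}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Essential sequences of lens spaces]{Essential sequences of lens spaces with linear growth of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct infinite essential sequences of lens spaces whose dimensions grow linearly with the orders of their fundamental groups. This solves the Essential Lens Sequence Problem of Dranishnikov. Every non-negative real number occurs as the rate of growth, and the rate is a shape invariant of the inverse limit.
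\end{abstract}

\maketitle

\section{Introduction}

The group $A_p$ of $p$-adic integers can act freely on a cell-like compactum, that is, on a compact metric space having the shape of a point. The orbit space of such an action serves as a compact classifying space for $A_p$. One source of these actions is inverse sequences of lens spaces.

Fix a prime $p$. Let $\mu_q\subset \C$ be the group of $q$-th roots of unity and write
$$L^n(p^k)=S^{2n-1}/\mu_{p^k},\qquad n\ge 2,\quad k\ge 1,$$
for the standard lens space of dimension $2n-1$. Following \cite{Dr}, a map between lens spaces is called {\it essential} if it is surjective on fundamental groups. By an {\it essential lens sequence} we mean an infinite sequence of essential maps
\begin{equation}\label{sequence}
L^{n_0}(p^{k_0})\longleftarrow L^{n_1}(p^{k_1})\longleftarrow L^{n_2}(p^{k_2})\longleftarrow\cdots,\qquad k_0<k_1<\cdots,
\end{equation}
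each of which lifts to a null-homotopic map of the covering spheres. The inverse limit $E$ of these spheres is cell-like. The inverse limit of the fundamental groups is $A_p$. It acts freely on $E$, and the orbit space is the inverse limit $B$ of (\ref{sequence}).

The dimensions in (\ref{sequence}) cannot grow arbitrarily fast. A theorem of Borsuk--Ulam type (see \cite{Ba}, \cite{Cr}, or Lemma \ref{height} below) implies that the numbers $(n_i-1)/p^{k_i}$ do not increase. Hence the limit
$$s=\lim_{i\to\infty} n_i/p^{k_i}$$
exists and is finite; we call it the {\it rate} of the sequence. An example of Floyd, see \cite{Wi} and \cite{Dr}, consists of lens spaces of dimension $3$ and has rate zero.

The {\it Essential Lens Sequence Problem} of Dranishnikov \cite[\S 3]{Dr} asks, for $p$ odd, whether linear growth is attained: is there such a sequence with
\begin{equation}\label{growth}
n_i>p^{k_i-k_0}\quad\mbox{for all } i\,?
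\end{equation}
It is the key problem in his approach to the Hilbert--Smith conjecture for free actions with finite-dimensional orbit space. (A proof of the Hilbert--Smith conjecture by a different method has recently been announced in \cite{OA}; we make no use of it.) We show that the answer is positive for all primes, including $p=2$.

\begin{theorem}\label{thm1}
Let $p$ be a prime.

{\rm (i)} For every real number $s\ge 0$ there is an essential lens sequence
\begin{equation}\label{standard}
L^{N_1}(p)\leftarrow L^{N_2}(p^2)\leftarrow L^{N_3}(p^3)\leftarrow\cdots,\qquad N_k=\lceil sp^k\rceil+k+3.
\end{equation}

{\rm (ii)} Every lens space $L^n(p^k)$ is the initial term of an essential lens sequence which, from some place on, coincides with a tail of {\rm (\ref{standard})} for some $s>0$.
\end{theorem}

For $s=1/p$ we obtain the sequence
$$L^{5}(p)\longleftarrow L^{p+5}(p^2)\longleftarrow L^{p^2+6}(p^3)\longleftarrow L^{p^3+7}(p^4)\longleftarrow\cdots,$$
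which satisfies (\ref{growth}). Statement (i) also shows that the supremum of the rates of sequences starting at $L^n(p^k)$ lies between $(n-k-3)/p^k$ and $(n-1)/p^k$.

Essential maps $L^m(p^2)\to L^n(p)$ with $m$ close to $pn$ were found by Stolz \cite{St} for $p=2$ and by Meyer \cite{Me} for $p$ odd. Starting from these maps, Crabb \cite[\S 6]{Cr} obtained essential maps
$$L^{m}(p^{k+1})\to L^n(p^k),\qquad m=pn-2p^k,$$
for $n>2p^{k-1}$ divisible by $p^{k-1}$. Each such step lowers the ratio $n/p^k$ by $2/p$, so only finitely many steps can be made. Our Theorem \ref{step} replaces the exponential loss $2p^k$ by the linear loss $(p-1)k+2$. The resulting losses in $n/p^k$ form a convergent series, and this allows the sequence to continue indefinitely.

The next result recovers the rate from the limit space. For a complex line bundle $\xi$ over a compact space, let $\ord(\xi)$ be its order under tensor product, and let $\hgt(\xi)$ be the largest $h$ such that $(\xi-1)^h\ne 0$ in complex $K$-theory.

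\begin{theorem}\label{thm2}
Let $B$ be the limit of an essential lens sequence of rate $s$. Then
\begin{equation}\label{rate}
s=\inf_\xi\ \hgt(\xi)/\ord(\xi),
\end{equation}
where $\xi$ runs over the nontrivial line bundles on $B$. If $s>0$, then $\tilde K^0(B)$ contains nonzero products of arbitrary length. If $s=0$, then all products in $\tilde K^0(B)$ vanish.
\end{theorem}

Ordinary cohomology does not detect the rate: the only nonzero reduced integral \v Cech cohomology group of $B$ is $\check H^2(B)=\Z/p^\infty$. Theorems \ref{thm1} and \ref{thm2} therefore show that compact classifying spaces of $A_p$ are far from unique.

\begin{corollary}\label{cor}
There are cell-like compacta $E_s$ with free $A_p$-actions, indexed by the real numbers $s>0$, with the following properties.

{\rm (i)} The spaces $E_s/A_p$ have isomorphic integral \v Cech cohomology rings and pairwise distinct shapes. None of them has the shape of a finite-dimensional compactum.

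{\rm (ii)} There is no equivariant map from $E_s$ to $E_t$ for $t<s$, nor from $E_s$ to any compact free $A_p$-space with finite-dimensional orbit space.
\end{corollary}

Our last result concerns a stronger kind of essentiality, which is not demanded in Dranishnikov's problem: one can arrange that no term of the sequence can be pushed off a point of the initial term.

\begin{theorem}\label{thm3}
Let $p$ be odd and $k_0\ge 1$. There exist essential lens sequences {\rm (\ref{sequence})} satisfying {\rm (\ref{growth})}, with $n_0$ arbitrarily large, such that for every $i$ each map homotopic to the composition $L^{n_i}(p^{k_i})\to L^{n_0}(p^{k_0})$ is surjective.
\end{theorem}

\section{A sufficient condition for the existence of essential maps}

Let $X^m(p^\kappa)$ be the $2m$-dimensional skeleton of $L^\infty(p^\kappa)=B\mu_{p^\kappa}$ in the standard cell structure, which has one cell in each dimension. It contains $L^m(p^\kappa)$, and its reduced integral homology groups are finite $p$-groups. On all these spaces $\lambda$ denotes the line bundle associated with the inclusion $\mu_{p^\kappa}\subset\C^\ast$, and $x=c_1(\lambda)$. One has $p^\kappa x=0$.

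\begin{lemma}\label{section}
Let $m,n\ge 2$ and $j,k\ge 1$. Suppose that the sphere bundle of $n\lambda^{p^j}$ has a section over $X^m(p^{k+j})$. Then there is a null-homotopic map $f:S^{2m-1}\to S^{2n-1}$ such that
\begin{equation}\label{equivariance}
f(\zeta v)=\zeta^{p^j}f(v),\qquad \zeta\in\mu_{p^{k+j}}.
\end{equation}
It covers an essential map $L^m(p^{k+j})\to L^n(p^k)$.
\end{lemma}

\begin{proof}
A section is the same as a map $\tilde X\to S^{2n-1}$ satisfying (\ref{equivariance}), where $\tilde X$ is the universal cover of $X^m(p^{k+j})$. Let $f$ be its restriction to $S^{2m-1}\subset\tilde X$. Since $\tilde X$ is the $2m$-skeleton of a contractible complex, $f$ is null-homotopic. On fundamental groups the quotient map induces the epimorphism $\zeta\mapsto\zeta^{p^j}$.
\end{proof}

We shall find sections by the method which Stolz \cite{St} and Meyer \cite{Me} used for $j=k=1$: the problem is made stable, and the stable obstruction is pushed beyond the vanishing line of the Adams spectral sequence. What has to be controlled here is the dependence on $k$.

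For a vector bundle $\xi$ over a finite complex $X$, let $X^{-\xi}$ be the Thom spectrum of $-\xi$. The {\it stable cohomotopy Euler class} of $\xi$ is the composition
$$\gamma(\xi):\ X^{-\xi}\longrightarrow \Sigma^\infty X_+\longrightarrow S^0,$$
where the first map is induced by the zero section of $\xi$ and the second collapses $X$ to a point. Write $Q=\Omega^\infty\Sigma^\infty$ and let $S^V$ be the one-point compactification of a vector space $V$. The group $[X^{-\xi},S^0]$ is the group of homotopy classes of sections of the bundle with fibres $QS^{\xi_b}$, $b\in X$. Under this identification the section at $\infty$ represents zero and the section at $0$ represents $\gamma(\xi)$; see \cite[Part II]{CJ}.

\begin{lemma}\label{destabilize}
Let $X$ be a finite complex whose reduced integral homology groups are finite $p$-groups, and let $\eta$ be a complex line bundle over $X$. Assume that $n\ge 2$ and $\dim X\le 2pn-4$. If $\gamma(n\eta)$ vanishes after localization at $p$, then the sphere bundle of $n\eta$ has a section.
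\end{lemma}

\begin{proof}
The inclusion of the bottom cell $S^{-2n}\to X^{-n\eta}$ becomes an equivalence after inverting $p$. As $[S^{-2n},S^0]=0$, the group $[X^{-n\eta},S^0]$ is a finite $p$-group. Hence $\gamma(n\eta)=0$ integrally.

Let the circle $T$ act on $V=\C^n$ by scalars, and let $P$ be the $T$-space of paths in $QS^V$ from $0$ to $\infty$. Sending a unit vector to the ray through it defines a $T$-map $S(V)\to P$. Nonequivariantly $P\simeq\Omega QS^{2n}=QS^{2n-1}$, and this map is the stabilization map. Consider the Borel constructions
$$S(V)_{hT}\longrightarrow P_{hT}\longrightarrow BT.$$
The equality $\gamma(n\eta)=0$ says that the classifying map $X\to BT$ of $\eta$ lifts to $P_{hT}$. We need to lift it further to $S(V)_{hT}$.

Let $F$ be the homotopy fibre of $S^{2n-1}\to QS^{2n-1}$. Both $F$ and $P_{hT}$ are simply connected, so the obstructions lie in the groups $H^{i+1}(X;\pi_iF)$ with constant coefficients, where $i\le 2pn-5$. The stabilization map of $S^{2n-1}$ is a $p$-local isomorphism on $\pi_i$ for $i\le 2pn-4$. This is Freudenthal's theorem for $p=2$ and follows from Serre's double suspension theorem \cite[Chapter IV]{Se} for $p$ odd. Thus $\pi_iF$ is finite of order prime to $p$ for $i\le 2pn-5$, and all the obstruction groups vanish.
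\end{proof}

Let $Y_0$ be the fibre of the unit map $S^0_{(p)}\to H\Z_{(p)}$ from the $p$-local sphere spectrum to the Eilenberg--MacLane spectrum.

\begin{lemma}\label{vanishing}
Let $W_r\to W_{r-1}\to\dots\to W_0$, where $r\ge 0$, be maps of finite spectra, each inducing zero in mod $p$ cohomology. Suppose that all cells of $W_r$ have dimension at most $2(p-1)(r+1)-4$. Then for any map $W_0\to Y_0$ the composition $W_r\to Y_0$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the mod $p$ Steenrod algebra. Cohomology in this proof has coefficients in $\F_p$. The vanishing theorem of Adams \cite{Ad1} and Liulevicius \cite{Li}, see \cite[Theorem 3.4.5]{Ra}, gives for every prime $p$
\begin{equation}\label{line}
\Ext_{\mathcal A}^{a,a+i}(\F_p,\F_p)=0\quad\mbox{for}\quad 0<i<2(p-1)a-3.
\end{equation}
There is an exact sequence
$$0\to H^\ast(\Sigma Y_0)\to\mathcal A/\mathcal A\beta\to\F_p\to 0,$$
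where $\beta$ is the Bockstein, and $\Ext^{a,b}_{\mathcal A}(\mathcal A/\mathcal A\beta,\F_p)=0$ for $b\ne a$. So for $i\ge 1$ the connecting homomorphism is an injection
$$\Ext_{\mathcal A}^{r,r+i}(H^\ast Y_0,\F_p)\longrightarrow\Ext_{\mathcal A}^{r+1,r+1+i}(\F_p,\F_p).$$
For $i\le 0$ the group on the left is zero because $Y_0$ is $0$-connected. By (\ref{line}) it is therefore zero for all $i\le 2(p-1)(r+1)-4$.

Take a minimal Adams resolution $Y_0\leftarrow Y_1\leftarrow\cdots$. Here $Y_{a+1}$ is the fibre of a map $Y_a\to H_a$, where $H_a$ is a product of suspensions of $H\F_p$ indexed by a minimal set of generators of the $\mathcal A$-module $H^\ast Y_a$. The number of generators of $H^\ast Y_r$ in degree $i$ is the dimension of $\Ext_{\mathcal A}^{r,r+i}(H^\ast Y_0,\F_p)$. Hence $H^iY_r=0$ for $i\le 2(p-1)(r+1)-4$. The spectrum $Y_r$ is bounded below and its homotopy groups are finite $p$-groups, so $\pi_iY_r=0$ in the same range by the Hurewicz theorem. It follows that $[W_r,Y_r]=0$.

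Given a map $W_a\to Y_a$, the composition $W_{a+1}\to W_a\to Y_a\to H_a$ is null, and so $W_{a+1}\to Y_a$ lifts to $Y_{a+1}$. By induction the map $W_r\to Y_0$ factors through $Y_r$.
\end{proof}

The following theorem supplies the bonding maps of our sequences.

\begin{theorem}\label{step}
Let $j,k\ge 1$, let $n>\lceil k/j\rceil$, and suppose that
\begin{equation}\label{range}
2\le m\le pn-(p-1)\lceil k/j\rceil-2.
\end{equation}
Then there is an essential map $L^m(p^{k+j})\to L^n(p^k)$ covered by a null-homotopic map of spheres satisfying {\rm (\ref{equivariance})}.
\end{theorem}

\begin{proof}
Put $X=X^m(p^{k+j})$, $\eta=\lambda^{p^j}$ and $t=\lceil k/j\rceil+1$. Then $2\le t\le n$ and $jt\ge k+j$. The class $\gamma(n\eta)$ is the composition
\begin{equation}\label{factor}
X^{-n\eta}\to X^{-(n-1)\eta}\to\dots\to X^{-t\eta}\xrightarrow{\ \gamma(t\eta)\ }S^0,
\end{equation}
in which the first $n-t$ maps are induced by the zero section of $\eta$. Under the Thom isomorphisms each of these $n-t$ maps acts in cohomology as multiplication by $c_1(\eta)=p^jx$. Hence each of them is zero in mod $p$ cohomology.

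The composition of $\gamma(t\eta)$ with $S^0\to H\Z$ corresponds under the Thom isomorphism to the ordinary Euler class
$$c_1(\eta)^t=p^{jt}x^t\in H^{2t}(X;\Z).$$
This class is zero since $p^{k+j}x=0$. Therefore the $p$-localization of $\gamma(t\eta)$ lifts to $Y_0$.

The cells of $X^{-n\eta}$ have dimension at most $2(m-n)$, and (\ref{range}) gives
$$2(m-n)\le 2(p-1)(n-t+1)-4.$$
By Lemma \ref{vanishing} with $r=n-t$, the composition (\ref{factor}) vanishes at $p$. Moreover $\dim X=2m\le 2pn-4$. The theorem now follows from Lemmas \ref{destabilize} and \ref{section}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Since $\lceil sp^{k+1}\rceil\le p\lceil sp^k\rceil$ and $3p-2\ge 4$, we have
$$pN_k-(p-1)k-2=p\lceil sp^k\rceil+k+3p-2\ge N_{k+1}.$$
Also $N_k>k$. Theorem \ref{step} with $j=1$, $n=N_k$ and $m=N_{k+1}$ gives null-homotopic maps
\begin{equation}\label{fk}
f_k:S^{2N_{k+1}-1}\to S^{2N_k-1},\qquad f_k(\zeta v)=\zeta^pf_k(v),\quad\zeta\in\mu_{p^{k+1}}.
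\end{equation}
Their quotients form the sequence (\ref{standard}). This proves (i).

For (ii), write $(n,k)\leadsto(m,\kappa)$ if $\kappa>k$ and there is an essential map $L^m(p^\kappa)\to L^n(p^k)$ with null-homotopic lift. If $n\ge k+4$, then $L^n(p^k)$ is a term of (\ref{standard}) for $s=(n-k-3)/p^k>0$. So it is enough to reach a pair with $n\ge k+4$ from an arbitrary pair in finitely many steps.

We first show that for any $n,m\ge 2$ and $k\ge 1$ there is a $\kappa$ with $(n,k)\leadsto(m,\kappa)$. Consider the map $B\mu_{p^{2a}}\to B\mu_{p^a}$ induced by $\zeta\mapsto\zeta^{p^a}$. It sends $x^r$ to $p^{ar}x^r$, which is zero for $r\ge 2$. By duality it is zero on integral homology in degrees $\ge 2$. In each degree at most one of the two terms in the universal coefficient theorem is nonzero, so the map is zero on $H^d(-;A)$ for all $d\ge 3$ and all abelian groups $A$.

The Moore--Postnikov tower of $S(\C^n)_{hT}\to BT$ consists of principal fibrations whose $k$-invariants have degrees $\ge 2n\ge 4$. Start with the map $B\mu_{p^k}\to BT$ classifying $\lambda$. Each doubling of the exponent kills the next obstruction and allows us to lift one stage higher. After finitely many doublings we obtain a $\kappa>k$ and a section of the sphere bundle of $n\lambda^{p^{\kappa-k}}$ over $X^m(p^\kappa)$. Lemma \ref{section} gives $(n,k)\leadsto(m,\kappa)$.

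We may thus assume that $n\ge 30$. Suppose that $n<k+4$, so that $k\ge 27$ and $k/n\ge 9/10$. Put
$$j=\lceil 2k/n\rceil,\qquad m=pn-(p-1)\lceil n/2\rceil-2.$$
Then $\lceil k/j\rceil\le\lceil n/2\rceil<n$, and Theorem \ref{step} gives $(n,k)\leadsto(m,k+j)$. Here
$$m\ge\frac{3n-5}{2}\ge\frac{7n}{5},\qquad k+j\le k+\frac{k}{15}+1\le\frac{6k}{5}.$$
This step increases $n$ and multiplies $k/n$ by at most $6/7$. Hence after finitely many steps the inequality $n<k+4$ fails, which proves (ii).

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

Line bundles over a lens space correspond to characters of its fundamental group. They are the powers of $\lambda$, and pull-back by an essential map preserves their orders. Writing $z$ for the class of $\lambda$, one has
\begin{equation}\label{ktheory}
K^0(L^m(p^\kappa))=\Z[z]/\big(z^{p^\kappa}-1,\ (z-1)^m\big),
\end{equation}
see \cite[\S 2.7]{At}. The next lemma is known, see \cite{Ba} and \cite[\S 4]{Cr}, where the argument is traced back to Munkholm. We include the short proof.

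\begin{lemma}\label{height}
Every nontrivial line bundle $\xi$ over $L^m(p^\kappa)$ satisfies
$$\hgt(\xi)/\ord(\xi)\ge(m-1)/p^\kappa.$$
\end{lemma}

\begin{proof}
Let $\ord(\xi)=p^{\kappa-j}$, where $0\le j<\kappa$, and let $h=\hgt(\xi)$. The bundle $\lambda^{p^j}$ is a power of $\xi$, so $u=z^{p^j}-1$ is a multiple of $\xi-1$ in the ring (\ref{ktheory}). Hence
$$u^{h+1}=(z^{p^\kappa}-1)A+(z-1)^mC$$
for some $A,C\in\Z[z]$. The monic polynomial $u/(z-1)$ divides $(z-1)^mC$ and does not vanish at $1$, so it divides $C$ in $\Z[z]$. Dividing by $u$ we obtain
$$u^h=\frac{z^{p^\kappa}-1}{z^{p^j}-1}\,A+(z-1)^{m-1}C',\qquad C'\in\Z[z].$$
Substitute a primitive $p^\kappa$-th root of unity $\zeta$ for $z$. The first summand on the right vanishes. The $p$-adic valuation of $\zeta^{p^j}-1$ is $p^j$ times that of $\zeta-1$, and so $p^jh\ge m-1$.
\end{proof}

Let $B$ be the limit of an essential lens sequence with terms $L_i=L^{n_i}(p^{k_i})$ and rate $s$. Applying Lemma \ref{height} to the pull-back of $\lambda$ from $L_i$ to $L_{i+1}$, we see that $(n_i-1)/p^{k_i}$ does not increase, as stated in the Introduction.

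By continuity, $\check H^\ast(B)$ and $K^0(B)$ are the direct limits of the corresponding groups of the $L_i$. In degree $2$ the bonding homomorphisms are injective, so $\check H^2(B)=\Z/p^\infty$. The class $x\in H^2(L_i)$ pulls back to a multiple of $p^{k_l-k_i}x$ in $H^2(L_l)$. Hence $x^r$ pulls back to zero when $r\ge 2$ and $k_l\ge 2k_i$. The only nonzero cohomology group of $L_i$ in odd degree is the top one. It maps to zero in $H^\ast(L_{i+1})$: this is clear if $n_{i+1}\ne n_i$, and if $n_{i+1}=n_i$ the bonding map has degree zero because its lift is null-homotopic. Thus $\check H^2(B)$ is the only nonzero reduced cohomology group of $B$.

Any nontrivial line bundle $\xi$ over $B$ comes from a line bundle over $L_i$, which has the same order and, for $i$ large, the same height. Lemma \ref{height} gives $\hgt(\xi)/\ord(\xi)\ge s$. On the other hand, the pull-back of $\lambda$ from $L_i$ has order $p^{k_i}$ and height at most $n_i-1$. This proves (\ref{rate}). If $s>0$, the heights are unbounded, since the orders are.

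Suppose that $s=0$, and let $\xi$ have order $p^k>1$. Apply Theorem \ref{thm1}(ii) to $L^2(p^k)$. We obtain a $\sigma>0$ and, for every large $\kappa$, an essential map $L^m(p^\kappa)\to L^2(p^k)$ with $m\ge\sigma p^\kappa$. For large $i$ we have $n_i\le\sigma p^{k_i}$, so by restriction there is an essential map $L_i\to L^2(p^k)$. The pull-back of $\lambda$ along $B\to L_i\to L^2(p^k)$ has order $p^k$ and height at most $1$. The bundle $\xi$ is one of its powers, and so $(\xi-1)^2=0$. The elements $\xi-1$ generate $\tilde K^0(B)$ additively, and any two line bundles over $B$ are powers of a third one. Therefore all products in $\tilde K^0(B)$ vanish. Theorem \ref{thm2} is proved.

To prove Corollary \ref{cor}, let $E_s$ be the limit of the covering spheres of (\ref{standard}) and let $B_s=E_s/A_p$. The cohomology of $B_s$ was computed above. The group of line bundles, the ring $K^0$ and the natural map between them are shape invariants, so by (\ref{rate}) the shape of $B_s$ determines $s$. A line bundle over a compact space of dimension $d$ is induced from a polyhedron of dimension at most $d$, and hence has height at most $d$. As the heights over $B_s$ are unbounded, statement (i) follows.

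For a compact free $A_p$-space $Z$, a character $\chi$ of $A_p$ of order $p^k$ defines a line bundle $\xi_\chi$ over $Z/A_p$, associated with the finite covering $Z/p^kA_p\to Z/A_p$. For $Z=E_s$ this is an isomorphism from the character group of $A_p$ to the group of line bundles over $B_s$. An equivariant map $E_s\to Z$ pulls $\xi_\chi$ back to $\xi_\chi$. By (\ref{rate}), the bundle $\xi_\chi$ over $Z/A_p$ must then have height at least $s\cdot\ord(\chi)$ for every nontrivial $\chi$. This is impossible if $Z/A_p$ is finite-dimensional, and for $Z=E_t$ it implies $t\ge s$. This proves (ii).

\section{Proof of Theorem \ref{thm3}}

We attach a new initial term to a tail of (\ref{standard}) and detect the resulting compositions by an $e$-invariant. The use of $K$-theory to show that arbitrarily long compositions are not null-homotopic goes back to Adams \cite{Ad2}; it was applied in shape theory by Taylor \cite{Ta}.

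Let $p$ be odd, write $k=k_0$, and take the sequence (\ref{standard}) with $s=p^{-k}$. Put
$$m_b=N_{k+b}=p^b+b+k+3\quad(b\ge 0),\qquad M_b=L^{m_b}(p^b)\quad(b\ge 1).$$
Thus $M_b$ is a $p^k$-fold cover of the term $L^{m_b}(p^{k+b})$. The maps (\ref{fk}) induce maps $M_{b+1}\to M_b$ which pull $z$ back to $z^p$.

In this section $K$-theory is localized at $p$. Choose a primitive root $g>0$ modulo $p^2$ and let $\psi=\psi^g$ be the stable Adams operation. Since $m_b\ge p^b$, formula (\ref{ktheory}) gives
$$K^0(M_b)\otimes\F_p=\F_p[z]/(z^{p^b}-1).$$
Define $\delta:K^0(M_b)\to\F_p$ to be the coefficient of $1$ in the basis $1,z,\dots,z^{p^b-1}$. The functional $\delta$ is invariant under $\psi$ and is compatible with pull-back along $M_{b+1}\to M_b$.

Let $W$ be a finite complex and let $h:W\to S^{2n-1}$ be a map which is zero on $K^1$. The fibre $D$ of the corresponding map of suspension spectra fits into an exact sequence
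$$0\to\tilde K^0(W)\to\tilde K^0(D)\to\tilde K^0(S^{2n-2})\to 0.$$
Lift the Bott generator on the right to $u\in\tilde K^0(D)$ and put
$$e(h)=\psi u-g^{n-1}u\ \in\ \tilde K^0(W)\big/(\psi-g^{n-1})\tilde K^0(W).$$
This invariant is natural in $W$ and vanishes if $h$ is null-homotopic. If $W=M_b$ and $n\equiv 1\bmod(p-1)$, then $\delta(e(h))\in\F_p$ is well defined, and it does not change when $h$ is composed with $M_{c}\to M_b$, $c\ge b$.

\begin{lemma}\label{survive}
Let $b$ be sufficiently large, and put $r=(p-1)p^{b-2}$ and $n=p^b-r$. There is a map $h:\CP^{m_b-1}\to S^{2n-1}$ such that none of the compositions
$$M_c\longrightarrow M_b\longrightarrow\CP^{m_b-1}\xrightarrow{\ h\ }S^{2n-1},\qquad c\ge b,$$
is null-homotopic.
\end{lemma}

\begin{proof}
Put $N=p^b-1$ and $Y=\CP^{m_b-1}/\CP^{N-1}$. The spectrum $\Sigma^{1-2n}Y$ has one cell in each odd dimension from $2r-1$ to $2r-1+2(b+k+3)$. For large $b$ we have $b+k+3\le r-2$. By Freudenthal's theorem, $\Sigma^{1-2n}Y$ is then the suspension spectrum of a complex $Y'$ with cells in these dimensions.

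The even homotopy groups of the infinite unitary group $U$ vanish. Hence a generator $S^{2r-1}\to U$ of $\pi_{2r-1}U$ extends from the bottom cell to all of $Y'$. Composing the extension with the $J$-map $U\to QS^0$, we obtain a stable map $Y\to S^{2n-1}$. Its restriction $\alpha$ to the bottom cell $S^{2N}$ is the image of a generator under the complex $J$-homomorphism. Since $n\ge 7p^b/9$, we have $\dim Y\le 4n-4$ for large $b$. The stable map is therefore represented by a map of spaces $h':Y\to S^{2n-1}$. Let $h$ be its composition with $\CP^{m_b-1}\to Y$.

The group $K^1(Y)$ is zero, and $\tilde K^0(Y)$ has the basis $y^N,\dots,y^{m_b-1}$, where $y$ pulls back to $z-1$ on $M_b$. Represent $e(h')$ by $\sum_{i\ge N}a_iy^i$. Then $a_N$ represents $e(\alpha)$. By Adams \cite[\S\S 7, 10]{Ad2}, the complex $e$-invariant of $\alpha$, defined by the Chern character, is $\pm B_r/r$ modulo $\Z$, where $B_r$ is the $r$-th Bernoulli number. In our notation this says that
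$$a_N\in(g^N-g^{n-1})\big(\pm B_r/r+\Z_{(p)}\big).$$
The difference $N-(n-1)=r$ is divisible by $p-1$. So $g^N-g^{n-1}$ has $p$-adic valuation $1+v_p(r)$, while $B_r/r$ has valuation $-1-v_p(r)$ by the von Staudt--Clausen theorem. Hence $a_N$ is a unit.

Modulo $p$ we have $(z-1)^i=0$ in $K^0(M_b)$ for $i\ge p^b$, whereas $\delta((z-1)^N)=(-1)^N$. Also $n\equiv 1\bmod(p-1)$. It follows that the invariant $\delta(e(\cdot))$ equals $(-1)^Na_N\ne 0$ for each of the compositions in the lemma.
\end{proof}

Take $b$, $n$ and $h$ as in Lemma \ref{survive}. The group $\tilde K^0(L^{m_0+1}(p^k))$ is a finite $p$-group, also before localization, and $p^{b-2}$ divides $n$. So for large $b$ the bundle $n\lambda$ over $L^{m_0+1}(p^k)$ is stably trivial, and it is trivial because its rank is large. A unitary trivialization is a map $S^{2m_0+1}\to U(n)$ which commutes with multiplication by $\mu_{p^k}$. Its restriction to the smaller sphere is a null-homotopic map
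$$\Theta:S^{2m_0-1}\to U(n),\qquad\Theta(\zeta v)=\zeta\,\Theta(v),\quad\zeta\in\mu_{p^k}.$$

Let $\phi=f_k\circ\dots\circ f_{k+b-1}:S^{2m_b-1}\to S^{2m_0-1}$, and define
$$\Phi:S^{2m_b-1}\to S^{2n-1},\qquad\Phi(v)=\Theta(\phi(v))\cdot h([v]),$$
where $[v]\in\CP^{m_b-1}$. Then $\Phi(\zeta v)=\zeta^{p^b}\Phi(v)$ for $\zeta\in\mu_{p^{k+b}}$. Hence $\Phi$ induces an essential map $L^{m_b}(p^{k+b})\to L^n(p^k)$, which is covered by a map $\bar\Phi:M_b\to S^{2n-1}$. The map $\phi$ factors through $M_b$, and $\Theta$ is homotopic to the constant map at the identity matrix. Therefore $\bar\Phi$ is homotopic to the composition of $M_b\to\CP^{m_b-1}$ with $h$.

Now consider the sequence
$$L^n(p^k)\longleftarrow L^{m_{b+1}}(p^{k+b+1})\longleftarrow L^{m_{b+2}}(p^{k+b+2})\longleftarrow\cdots,$$
whose first map is induced by the null-homotopic map $\Phi\circ f_{k+b}$ and whose other maps are those of (\ref{standard}). It is an essential lens sequence. It satisfies (\ref{growth}) because $m_c>p^c$, and $n$ tends to infinity with $b$.

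Suppose that for some $c>b$ the composition $L^{m_c}(p^{k+c})\to L^n(p^k)$ is homotopic to a map which is not surjective. Compose the homotopy with the covering $M_c\to L^{m_c}(p^{k+c})$ and lift it to $S^{2n-1}$. We find that the composition of $M_c\to M_b$ with $\bar\Phi$ is homotopic to a map which omits a point of the sphere. It is then null-homotopic, contrary to Lemma \ref{survive}. This proves Theorem \ref{thm3}.

\end{document}
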